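# A short proof of the binomial formula for Jack polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the Okounkov–Olshanski binomial formula by applying one differential operator to the Taylor expansion of a Jack polynomial and setting all variables equal to 1. The only facts assumed are those that define ordinary and shifted Jack polynomials.

## 1. Jack polynomials ([M, St])

Our parameter is $\theta=1/\alpha$, as in [OO]. It is either a positive number or an indeterminate. All coefficients below are rational in $\theta$, so the identities extend to every complex value at which their terms are defined.

Fix $n$. A *signature* is a sequence of integers $\lambda_1\ge\dots\ge\lambda_n$, and a *partition* is a signature with $\lambda_n\ge0$. Put
$$
|\lambda|=\sum_i\lambda_i,\qquad z_i=\lambda_i+(n-i)\theta,\qquad \mathbf 1=(1,\dots,1).
$$
Let $\partial_i=\partial/\partial x_i$ and $V(x)=\det[x_i^{n-j}]=\prod_{i<j}(x_i-x_j)$. The Sekiguchi operators $D_r$ are given by
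$$
D(u)=\sum_{r=0}^n u^{n-r}D_r=V^{-1}\det\Big[x_i^{n-j}\big(x_i\partial_i+(n-j)\theta+u\big)\Big]_{1\le i,j\le n}.
$$
For a partition $\lambda$, the Jack polynomial $P_\lambda$ is the unique homogeneous symmetric polynomial that has lexicographically leading term $x^\lambda$ and satisfies
$$
D(u)P_\lambda=\prod_i(u+z_i)\,P_\lambda. \tag{1.1}
$$
Thus $D_r$ acts on $P_\lambda$ by the elementary symmetric function $e_r(z)$.

Since $D(u)\circ x_1\cdots x_n=x_1\cdots x_n\,D(u+1)$, we have
$$
P_{\lambda+\mathbf 1}=x_1\cdots x_n\,P_\lambda. \tag{1.2}
$$
This rule extends $P_\lambda$ and (1.1) to all signatures. The $P_\lambda$ then form a basis of the symmetric Laurent polynomials, so each $D_r$ preserves that space. The $P_\nu$ indexed by partitions with $|\nu|\le k$ form a basis of the symmetric polynomials of degree $\le k$.

Because $(n-j)x_i^{n-j}=x_i\partial_i(x_i^{n-j})$, linearity of the determinant in each row gives
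$$
V\cdot D_rf=\sum_{I,J}\theta^{|I|}\,x_I\,x_J\,(\partial_IV)\,(\partial_Jf). \tag{1.3}
$$
Here $I,J$ are disjoint subsets of $\{1,\dots,n\}$ with $|I|+|J|=r$, and $x_I=\prod_{i\in I}x_i$, $\partial_I=\prod_{i\in I}\partial_i$.

## 2. Shifted Jack polynomials ([S1, KS, OO])

For a partition $\mu$ with conjugate $\mu'$, let
$$
H(\mu)=\prod_{(i,j)\in\mu}\big(\mu_i-j+\theta(\mu'_j-i)+1\big).
$$
The shifted Jack polynomial $P^*_\mu(\lambda)$ is the unique polynomial of degree $\le|\mu|$ that is symmetric in $z_1,\dots,z_n$ and satisfies
$$
P^*_\mu(\nu)=H(\mu)\,\delta_{\mu\nu}\qquad\text{for all partitions $\nu$ with } |\nu|\le|\mu|. \tag{2.1}
$$
Its existence and uniqueness are due to Sahi [S1]; see also [KS, §2].

Write $P^*_\mu$ as a linear combination of products $e_{r_1}(z)\cdots e_{r_m}(z)$ with $r_1+\dots+r_m\le|\mu|$. Let $C_\mu$ be the same combination of the operators $D_{r_1}\cdots D_{r_m}$. By (1.1),
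$$
C_\mu P_\lambda=P^*_\mu(\lambda)\,P_\lambda \tag{2.2}
$$
for every signature $\lambda$. When $n=1$, for instance, $C_m=x^m(d/dx)^m$.

## 3. Binomial formula

Put
$$
H'(\mu)=\prod_{(i,j)\in\mu}\big(\mu_i-j+\theta(\mu'_j-i)+\theta\big),\qquad
(t)_\mu=\prod_{(i,j)\in\mu}\big(t+j-1-\theta(i-1)\big),
$$
and $Q_\mu=H'(\mu)P_\mu/H(\mu)$. The constants in the theorem come from Stanley's evaluation
$$
P_\mu(\mathbf 1)=(n\theta)_\mu/H'(\mu). \tag{3.1}
$$
We use it only in the last step, and we prove it in Section 4.

**Theorem** (Okounkov–Olshanski [OO]). *For every signature $\lambda$,*
$$
\frac{P_\lambda(\mathbf 1+x)}{P_\lambda(\mathbf 1)}=\sum_\mu\frac{P^*_\mu(\lambda)\,Q_\mu(x)}{(n\theta)_\mu} \tag{3.2}
$$
*as power series in $x$, where $\mu$ runs over the partitions with at most $n$ parts.*

*Proof.* For a Laurent polynomial $f$, let $\operatorname{ord}f$ be its order of vanishing at $\mathbf 1$, that is, the lowest degree occurring in the series $f(\mathbf 1+x)$. Orders add under multiplication, and a derivative lowers the order by at most one. So every term on the right of (1.3) has order at least $\operatorname{ord}V+\operatorname{ord}f-r$. Cancelling $\operatorname{ord}V$ gives $\operatorname{ord}D_rf\ge\operatorname{ord}f-r$ for symmetric $f$, and therefore
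$$
\operatorname{ord}C_\mu f\ge\operatorname{ord}f-|\mu|. \tag{3.3}
$$

Expand the symmetric series $P_\lambda(\mathbf 1+x)$ as $\sum_\nu c_{\lambda\nu}P_\nu(x)$, with $\nu$ running over partitions. Fix $\mu$, and split $P_\lambda$ into a Taylor polynomial and a remainder:
$$
P_\lambda=T+R,\qquad T(x)=\sum_{|\nu|\le|\mu|}c_{\lambda\nu}P_\nu(x-\mathbf 1),\qquad \operatorname{ord}R>|\mu|.
$$
By (3.3), $C_\mu R$ vanishes at $\mathbf 1$.

The symmetric polynomial $T$ has degree $\le|\mu|$. Translation does not change top-degree terms, so the coefficient of $P_\mu$ in $T$ is $c_{\lambda\mu}$. By (2.1) and (2.2), $C_\mu$ kills every other Jack polynomial in $T$. Hence $C_\mu T=c_{\lambda\mu}H(\mu)P_\mu$.

Evaluating $C_\mu P_\lambda=C_\mu T+C_\mu R$ at $\mathbf 1$, we get
$$
P^*_\mu(\lambda)\,P_\lambda(\mathbf 1)=c_{\lambda\mu}\,H(\mu)\,P_\mu(\mathbf 1). \tag{3.4}
$$
By (3.1) and (1.2) we have $P_\lambda(\mathbf 1)\ne0$. Substituting (3.1) for $P_\mu(\mathbf 1)$ in (3.4) gives (3.2). ∎

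**Remark.** The coefficients of this expansion were investigated by Bingham [Bi], Lassalle [La] and Kaneko [K] before [OO] expressed them through $P^*_\mu$.

The proof in [OO] has three steps. The map sending a Sekiguchi-algebra operator $D$ to the functional $f\mapsto(Df)(\mathbf 1)$ is inverted, with control of orders. This shows that $c_{\lambda\mu}/P_\lambda(\mathbf 1)$ is a symmetric polynomial in $z$ of degree $\le|\mu|$. That polynomial is then identified by interpolation. The first step carries real content, because the operators have singular coefficients at $\mathbf 1$. For example, when $n=2$,
$$
D_2(x_1-x_2)^2=-2(1+2\theta)\,x_1x_2,
$$
and the step fails at $\theta=-1/2$. The generalizations in [Ok1] and [S2] follow the same plan, carrying out the inversion by triangularity and by a dimension count respectively. The proof above needs none of the three steps.

The closest earlier argument is Okounkov's proof [Ok2] that interpolation Macdonald polynomials are orthogonal for the Fourier pairing. The idea of applying the operator whose eigenvalue is the interpolation polynomial, and then evaluating at the base point, comes from there, and (3.4) is the Jack counterpart of his result. To reach (3.2) by that route, one introduces ordinary and interpolation Macdonald polynomials and lets $q\to1$. The interpolation nodes then merge at $\mathbf 1$, and one must know that the interpolation polynomials tend to $P^*_\mu$ in one scaling and to $P_\mu(x-\mathbf 1)$ in another. Here the estimate (3.3) replaces the deformation and all these limits.

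## 4. Formula for $P_\lambda(1,\dots,1)$

We obtained (3.4) without using (3.1), and even without knowing that $P_\lambda(\mathbf 1)\neq0$. It can therefore be used to prove (3.1).

**Proposition** ([St, Theorem 5.4]). *For every partition $\lambda$ one has $P_\lambda(\mathbf 1)=(n\theta)_\lambda/H'(\lambda)$.*

This formula is quoted in [OO], and a reader who accepts it needs nothing from this section. Deducing an evaluation from an identity like (3.4) is in the spirit of Koornwinder's argument in [M, VI.6].

We start with the first of the Knop–Sahi difference equations [KS]. Let $\varepsilon_i$ be the $i$-th unit vector and
$$
B_i(\lambda)=z_i\prod_{j\ne i}\frac{z_i-z_j-\theta}{z_i-z_j}.
$$
For a partition $\lambda$, a factor of $B_i(\lambda)$ vanishes precisely when $i<n$ and $\lambda_i=\lambda_{i+1}$, or $i=n$ and $\lambda_n=0$. So $B_i(\lambda)\neq0$ if and only if $\lambda-\varepsilon_i$ is a partition.

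**Lemma.**
$$
\sum_iB_i(\lambda)\,P^*_\mu(\lambda-\varepsilon_i)=(|\lambda|-|\mu|)\,P^*_\mu(\lambda). \tag{4.1}
$$

*Proof.* The difference $g$ of the two sides is symmetric in $z$. Hence $V(z)g$ is an antisymmetric polynomial, and $g$ is a polynomial. The rational functions $B_i-z_i$ have degree $\le0$, so the terms of degree $|\mu|+1$ cancel and $\deg g\le|\mu|$. At a partition $\lambda$ with $|\lambda|\le|\mu|$, both sides of (4.1) vanish by (2.1) and the property of $B_i$ just noted. Thus $P^*_\mu+g$ satisfies the definition of $P^*_\mu$, which forces $g=0$. ∎

Suppose $\lambda$ and $\mu=\lambda-\varepsilon_i$ are both partitions. Then (4.1) reads $B_i(\lambda)H(\mu)=P^*_\mu(\lambda)$, and (3.4) becomes
$$
c_{\lambda\mu}\,P_\mu(\mathbf 1)=B_i(\lambda)\,P_\lambda(\mathbf 1). \tag{4.2}
$$

*Proof of the proposition.* We use induction on $n$. For $n=1$ both sides equal $1$. Let $n\ge2$, and let a bar denote deletion of the first coordinate. The numbers $z$ attached to $\bar\lambda$ are $z_2,\dots,z_n$.

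We first check the well-known property
$$
P_\lambda(x)=x_1^{\lambda_1}P_{\bar\lambda}(\bar x)+\text{terms of lower degree in }x_1. \tag{4.3}
$$
The polynomial $P_\lambda$ has degree $\lambda_1$ in $x_1$, and the coefficient $p(\bar x)$ of $x_1^{\lambda_1}$ has leading term $\bar x^{\bar\lambda}$. Multiply (1.1) by $V$ and take the coefficient of $x_1^{\lambda_1+n-1}$. In the first row of the determinant only the entry $j=1$ contributes, and it gives the factor $u+z_1$. Cancelling this factor leaves equation (1.1) for $p$ in $n-1$ variables. So $p=P_{\bar\lambda}$.

The polynomial $P_\lambda(\mathbf 1+x)$ also has degree $\lambda_1$ in $x_1$. By triangularity, its expansion involves only $P_\mu$ with $\mu_1\le\lambda_1$. Comparing coefficients of $x_1^{\lambda_1}$ by means of (4.3), we find
$$
c_{\lambda\mu}=c_{\bar\lambda\bar\mu}\qquad\text{if }\mu_1=\lambda_1. \tag{4.4}
$$

Put $m=\lambda_1$. By the induction hypothesis, the rows of $\lambda$ below the first contribute exactly $P_{\bar\lambda}(\mathbf 1)\ne0$ to $(n\theta)_\lambda/H'(\lambda)$. It remains to show that
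$$
\frac{P_\lambda(\mathbf 1)}{P_{\bar\lambda}(\mathbf 1)}=\prod_{j=1}^m\frac{n\theta+j-1}{m-j+\theta\lambda'_j}. \tag{4.5}
$$
For $\lambda=(m,\dots,m)$ both sides equal $1$. Every partition with first part $m$ is reached from this one through partitions, by steps $\lambda\to\mu=\lambda-\varepsilon_i$ with $i\ge2$. We claim that such a step multiplies each side of (4.5) by
$$
\frac{z_1-z_i+\theta}{z_1-z_i}.
$$

For the left side, divide (4.2) by the same equation for $\bar\lambda,\bar\mu$, whose right side is nonzero. The coefficients $c$ cancel by (4.4), and only the factor $j=1$ of $B_i(\lambda)$ survives. This is the claimed ratio.

On the right side only the denominator with $j=\lambda_i$ changes. It goes from $m-\lambda_i+i\theta=z_1-z_i+\theta$ to $z_1-z_i$. This proves the claim, and with it (4.5). ∎

Finally, (2.1) and (4.1) show, by induction on $|\lambda|$, that $P^*_\mu(\lambda)=0$ for every partition $\lambda$ not containing $\mu$. This is the extra vanishing theorem of [KS]. Consequently, for a partition $\lambda$, only the terms with $\mu\subset\lambda$ contribute to (3.2).
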